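\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ve}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Hn}{H_{per}^{\alpha/2}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}

\begin{document}

\title[Periodic waves for the fractional BBM]{Non-degeneracy, uniqueness and stability of periodic waves for the fractional Benjamin-Bona-Mahony equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35Q53, 35B35, 35R11, 76B25.}
\keywords{Fractional BBM and KdV equations, uniqueness of minimizers, non-degeneracy, spectral stability, orbital stability.}

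\begin{abstract}
We consider the zero mean periodic traveling waves of the fractional Benjamin-Bona-Mahony equation that arise as constrained minimizers. For every order of dispersion $\alpha\in(\frac13,2]$ and every speed $c>\frac12$, we prove that the minimizer is unique up to translations and non-degenerate. This removes the standing hypothesis in the work of Amaral, Borluk, Muslu, Natali and Oruc, and proves a conjecture of Natali, Le and Pelinovsky for the fractional Korteweg-de Vries equation. For $\alpha\geq\frac38$ all these waves are spectrally stable, and for $\alpha>1$ they are orbitally stable, with no spectral assumption. The main tool is a Perron-Frobenius property of the linearized operator on a subspace of codimension two.
\end{abstract}

\maketitle

\section{Introduction.}

This paper concerns $2\pi$-periodic traveling waves of the fractional Benjamin-Bona-Mahony (fBBM) equation
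\begin{equation}\label{fbbm}
u_t+u_x+uu_x+(D^{\alpha}u)_t=0,
\end{equation}
where $D^\alpha$ is the Fourier multiplier with symbol $|j|^\alpha$, $j\in\mathbb Z$, and $\frac13<\alpha\le2$. The values $\alpha=2$ and $\alpha=1$ give the BBM equation \cite{BBM} and the regularized Benjamin-Ono equation. Smooth solutions conserve
\[
E(u)=\frac12\int_{-\pi}^{\pi}(D^{\frac\alpha2}u)^2-\frac{u^3}{3}\,dx,\quad
P(u)=\frac12\int_{-\pi}^{\pi}(D^{\frac\alpha2}u)^2+u^2\,dx,\quad
M(u)=\int_{-\pi}^{\pi}u\,dx.
\]

We write $\av{h}=\frac1{2\pi}\int_{-\pi}^\pi h\,dx$ and $(u,v)=\av{u\bar v}$. Let $X_0\subset L^2_{per}$ be the space of zero mean functions and $\Pi_0$ the orthogonal projection onto it. The profile $\phi\in X_0$ of a traveling wave $\phi(x-ct)$ satisfies
\begin{equation}\label{profile}
cD^\alpha\phi+(c-1)\phi-\tfrac12\phi^2+A=0,\qquad A=\tfrac12\av{\phi^2}.
\end{equation}
Thus $\phi$ is a critical point of $G=E+(c-1)P+AM$, with Hessian
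\[
\cL=cD^\alpha+c-1-\phi .
\]
We set $\cL|_{X_0}=\Pi_0\cL\Pi_0$ and $J=(1+D^\alpha)^{-1}\partial_x$, and $n(\cdot)$ counts negative eigenvalues.

\begin{definition}
The wave $\phi$ is spectrally stable if the spectrum of $J\cL|_{X_0}$ in $X_0$ lies in $i\mathbb R$. It is orbitally stable among conservative solutions if for each $\epsilon>0$ there is $\delta>0$ with the following property: every solution $u\in C([0,T);\Hn)$ of \eqref{fbbm} that conserves $E,P,M$ and has $\|u(0)-\phi\|_{\Hn}<\delta$ satisfies $\inf_y\|u(t)-\phi(\cdot+y)\|_{\Hn}<\epsilon$ on $[0,T)$.
\end{definition}

Amaral, Borluk, Muslu, Natali and Oruc \cite{ABMNO} constructed waves for each $c>\frac12$ as multiples of solutions of
\begin{equation}\label{minp}
\inf_{u\in \Hn}\left\{\int_{-\pi}^{\pi}c(D^{\frac{\alpha}{2}}u)^2+(c-1)u^2dx;\ \int_{-\pi}^{\pi}u^3dx=1,\ \int_{-\pi}^{\pi}u\,dx=0\right\}.
\end{equation}
The rest of their main theorem is conditional on the hypothesis
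\begin{equation}\label{hyp}
\ker(\cL|_{X_0})=[\phi']\quad\text{for all }c>\tfrac12.
\end{equation}
Assuming \eqref{hyp}, they obtain a smooth curve of waves and, for $\alpha>\frac12$, uniqueness of the minimizer. Their stability results need further conditions involving
\[
d=1+2A(c)-c-cA'(c).
\]
For instance, they assume $d\ne0$ for all $c$ to get spectral stability for $\alpha>\frac12$ and orbital stability for $\alpha>1$. For fractional $\alpha$ these conditions are examined numerically.

The substitution $\phi=2c\psi$, $\omega=1-\frac1c$ turns \eqref{profile} into the profile equation of the fractional Korteweg-de Vries (fKdV) equation,
\begin{equation}\label{kdv}
D^\alpha\psi+\omega\psi-\psi^2+b=0,\qquad \av\psi=0,\quad b=\av{\psi^2},
\end{equation}
and gives $\cL=cL$ with $L=D^\alpha+\omega-2\psi$. Natali, Le and Pelinovsky \cite{NPL} introduced the corresponding minimization problem for all $\omega>-1$. They conjectured that $\ker(L|_{X_0})=[\psi']$ for all $\omega>-1$ and $\alpha\in(\frac13,2]$, and they observed numerically that $b'(\omega)>0$ for $\alpha\geq\frac12$.

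For $\alpha=1,2$ the waves are explicit; see \cite{ABS,NPL}. Stability criteria for fractional $\alpha$, under non-degeneracy assumptions, are given in \cite{CNP,HJ}. Hakkaev and Stefanov \cite{HS} treat minimizers of the fKdV energy at fixed momentum for $\alpha>\frac12$, leaving open their uniqueness and their continuous dependence on the parameters. On the line, uniqueness and non-degeneracy of ground states are due to Frank and Lenzmann \cite{FL}. Jiang, Zeng and Zhou \cite{JZZ} recently treated all positive solutions on the line for a class of nonlinearities. Angulo \cite{An} showed that for $\alpha\in(\frac13,\frac12)$ the solitary waves of \eqref{fbbm} are unstable for $1<c<c_0$ and stable for $c>c_0$, where
\[
c_0=\frac{2+\sqrt{2(3\alpha-1)}}{6\alpha}.
\]

Our main result is the following.

\begin{theorem}\label{main}
Let $\alpha\in(\frac13,2]$. For every $c>\frac12$, problem \eqref{minp} has exactly one solution up to translations. Let $\phi$ be the associated even solution of \eqref{profile} with maximum at $0$. Then:

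\noindent i) $\ker(\cL|_{X_0})=[\phi']$, $n(\cL|_{X_0})=1$, and $c\mapsto\phi$ is smooth on $(\frac12,\infty)$;

\noindent ii) the pair $(n(\cL),\dim\ker\cL)$ equals $(1,1)$ if $d<0$, $(1,2)$ if $d=0$, and $(2,1)$ if $d>0$;

\noindent iii) $\frac{d}{dc}P(\phi)>0$ and $\phi$ is spectrally stable, provided that
\begin{equation}\label{range}
\alpha\geq\tfrac38,\qquad\text{or}\qquad \alpha<\tfrac38\ \text{ and }\ c\notin(\tfrac58,c_0);
\end{equation}

\noindent iv) in the range \eqref{range}, $\phi$ is orbitally stable among conservative solutions. In particular, for $\alpha\in(1,2]$ every $\phi$ is orbitally stable under the global flow in $\Hn$.
\end{theorem}

The proof covers all $\omega>-1$, although \eqref{fbbm} only needs $\omega<1$.

\begin{theorem}\label{mainkdv}
Let $\alpha\in(\frac13,2]$ and $\omega>-1$. The ground state $\psi$ of \eqref{kdv}, defined in Section 2, is unique up to translations, depends smoothly on $\omega$, and satisfies $\ker(L|_{X_0})=[\psi']$. If $\alpha\geq\frac12$, then $b'(\omega)>0$.
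\end{theorem}

This proves the conjecture of \cite{NPL} in its full range. Note also that for $\alpha\in[\frac38,\frac12)$ the periodic waves are stable at the speeds $1<c<c_0$ at which solitary waves are unstable. One case is left open. If $\alpha<\frac38$ and $\frac58<c<c_0$, we prove that $\frac d{dc}P(\phi)>0$ implies stability, but we do not determine the sign of this derivative.

Let us describe the proof. We study $L$ on the even functions orthogonal to $1$ and $\psi+\theta\psi^2$. We represent these functions by a density $\ell$, in such a way that nonnegative densities with separated supports have negative interaction. If $L$ is nonnegative on this space, a null vector must then have a density of one sign. This is incompatible with an identity for $L(x\psi')$. Hence positivity cannot be lost along a branch. A comparison argument for the minimum value shows that every minimizer lies on this branch.

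The test function $x\psi'$ comes from the scaling argument on the line \cite{FL}; on the circle it produces a remainder of definite sign. The representation by densities was suggested by the height interpolation of Delgadino, Yan and Yao \cite{DYY} and its use in \cite{JZZ}, although we use no result from these papers. The comparison argument is related to the correspondence between action and energy ground states \cite{DST}.

Section 2 collects properties of single-lobe waves. Section 3 proves uniqueness and non-degeneracy. Sections 4 and 5 deal with spectral and orbital stability.

\section{Properties of Single-Lobe Waves}

For $\omega>-1$ put $\cB_\omega(u)=(D^\alpha u,u)+\omega\av{u^2}$ and
\[
s(\omega)=\inf\left\{\cB_\omega(u)^3/\av{u^3}^2;\ u\in\Hn\cap X_0,\ \av{u^3}\neq0\right\}.
\]
The infimum is positive and attained. Each minimizer is smooth and has a unique multiple solving \eqref{kdv} \cite[Section 2]{NPL}. We call this multiple a \emph{ground state}. For $\omega=1-\frac1c$, the solutions of \eqref{minp} are the normalized ground states. The function $s^{1/3}$ is concave and nondecreasing, so $s$ is continuous. Every nonzero solution of \eqref{kdv} satisfies
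\[
S:=\av{\psi^3}=\cB_\omega(\psi)\geq s(\omega),
\]
with equality exactly for ground states.

\begin{definition}
A single-lobe wave is a smooth, even, nonzero solution of \eqref{kdv} that is nonincreasing on $[0,\pi]$.
\end{definition}

For $\alpha<2$ we have $D^\alpha u(x)=\mathrm{p.v.}\int_{-\pi}^\pi k(x-y)(u(x)-u(y))\,dy$, where
\[
k(x)=\sum_{j\in\mathbb Z}k_0(x+2\pi j),\qquad k_0(x)=C_\alpha|x|^{-1-\alpha},\qquad C_\alpha=\frac{\Gamma(1+\alpha)}\pi\sin\frac{\pi\alpha}2 .
\]
Both $k$ and $k''$ are strictly convex on $(0,2\pi)$ and symmetric about $\pi$.

\begin{lemma}\label{sym}
Every ground state is a translate of a single-lobe wave.
\end{lemma}

\begin{proof}
Translate the ground state $u$ so that $\av{u\sin x}=0\le\av{u\cos x}$. Fix $y\in(0,\pi)$, and let $H=(y-\pi,y)$ and $\delta(x)=u(x)-u(2y-x)$. Let $u^y$ be the polarization of $u$: the larger of $u(x)$ and $u(2y-x)$ on $H$, and the smaller elsewhere. It is equimeasurable with $u$. For $\alpha<2$, the difference $\cB_\omega(u)-\cB_\omega(u^y)$ is a positive multiple of
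\[
\iint_{H\times H}[k(x-x')-k(x+x'-2y)]\,\delta_+(x)\delta_-(x')\,dx\,dx',
\]
and the bracket is positive. By minimality, $\delta$ has one sign on $H$. For $\alpha=2$ the same holds, because $u^y$ is a ground state and so solves the same ordinary differential equation as $u$.

Now $\cos x>\cos(2y-x)$ on $H$, and
\[
\int_H\delta(x)(\cos x-\cos(2y-x))\,dx=2\pi(1-\cos2y)\av{u\cos x}\geq0.
\]
Hence $\delta\geq0$ on $H$ for every $y$. This says that $u(x)\geq u(x')$ whenever $|x|<|x'|\le\pi$.
\end{proof}

In the rest of this section $\psi$ is a single-lobe wave, and $p=-\psi'$.

\begin{lemma}\label{shape}
The function $g=p/\sin x$ is smooth, positive and nonincreasing on $[0,\pi]$. On odd functions, $L$ is nonnegative with kernel $[\psi']$. Moreover, necessarily $\omega>-1$.
\end{lemma}

\begin{proof}
Choose $C>0$ so that $w=C-\omega+2\psi>0$, and let $Tu=(D^\alpha+C)^{-1}(wu)$ on odd functions. Since $(\lambda^{\alpha/2}+C)^{-1}$ is a Stieltjes function of $\lambda$, the operator $(D^\alpha+C)^{-1}$ is a positive superposition of the resolvents $(\tau-\partial_x^2)^{-1}$, $\tau>0$. The Dirichlet Green function of $\tau-\partial_x^2$ on $(0,\pi)$ is at least $c_\tau\sin x\sin y$, with $c_\tau>0$. Thus $T$ is compact, self-adjoint, nonnegative and positivity improving on $L^2((0,\pi),w\,dx)$.

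As $Tp=p\geq0$, we get $g>0$ on $[0,\pi]$, and $1$ is the simple top eigenvalue of $T$. This proves the assertion on $L$. It also shows that $T^j\sin$ converges to a positive multiple of $p$.

If $(\tau-\partial_x^2)(g_1\sin x)=g_2\sin x$ with $g_1,g_2$ smooth and even, then
\[
-g_1'''-2\cot x\,g_1''+(2\csc^2x+1+\tau)g_1'=g_2',\qquad g_1'(0)=g_1'(\pi)=0.
\]
By the maximum principle, $g_2'\le0$ on $(0,\pi)$ implies $g_1'\le0$. Since $w$ is positive and nonincreasing, $T$ preserves the class of odd functions whose quotient by $\sin x$ is nonnegative and nonincreasing. Hence $g$ is nonincreasing.

Consequently $\psi=F(\cos x)$ with $F$ increasing and convex. Write $F=F_e+F_o$ for its even and odd parts. Testing \eqref{kdv} with $\cos x$ gives
\[
(1+\omega)\av{\psi\cos x}=\av{\psi^2\cos x}=2\av{F_e(\cos x)\,\cos x\,F_o(\cos x)}.
\]
Here $F_e(\cos x)$ has zero mean, $F_e(t)$ is nondecreasing in $|t|$, and $tF_o(t)$ is increasing in $|t|$. By Chebyshev's inequality the right side is positive unless $F_e=0$. In that case $F$ would be linear, which \eqref{kdv} excludes. Since $\av{\psi\cos x}>0$, we get $\omega>-1$.
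\end{proof}

We shall use the notation
\begin{gather*}
m=-\psi(\pi)>0,\quad f=\psi+m\geq0,\quad \mu_j=\av{f^j},\quad \beta=-\omega-2m,\quad \gamma=b-m^2-\omega m,\\
\ve=\alpha-\tfrac13,\quad \varrho=S/b\geq1+\omega,\quad r=m^2/b,\quad \nu=\max\{-\omega,0\},\\
N=\alpha-\tfrac12+\tfrac r2,\quad K=\alpha\omega+2m,\quad Q=\ve\varrho+m\left(1-\tfrac r3\right).
\end{gather*}
Then $\av f=m$, $\mu_2=b(1+r)$ and $\mu_3=b(\varrho+3m+mr)$. Furthermore,
\begin{equation}\label{basic}
\begin{gathered}
D^\alpha f=f^2+\beta f-\gamma,\qquad \gamma=\mu_2+\beta m,\\
L1=\omega-2\psi=-\beta-2f,\qquad L\psi=-\psi^2-b,\qquad Lf=-f^2-\gamma.
\end{gathered}
\end{equation}
Let $z$ be the periodic function equal to $x\psi'(x)$ on $[-\pi,\pi]$. It is even and Lipschitz. Integration by parts gives $\av{zf^j}=-\mu_{j+1}/(j+1)$ for $j\geq0$.

\begin{lemma}\label{dil}
We have $Lz=\alpha D^\alpha\psi+R$. If $\alpha=2$, then $R=2\pi\psi''(\pi)\delta_\pi$. If $\alpha<2$, then $R$ is integrable, $R(x)=\sum_{j\geq0}R_jx^{2j}$ on $(-\pi,\pi)$ with $R_j\geq0$, and
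\[
R\geq\rho_\alpha m,\qquad \rho_\alpha=2(1+\alpha)C_\alpha(2\pi)^{-\alpha}\zeta(1+\alpha).
\]
\end{lemma}

\begin{proof}
The case $\alpha=2$ is a direct computation. Let $\alpha<2$. Since $z''$ is a finite measure, $D^\alpha z$ is integrable, and it suffices to compute it for $|x|<\pi$. Using $L\psi'=0$, we find
\[
Lz(x)=\mathrm{p.v.}\int_{-\pi}^\pi k(x-y)(x-y)f'(y)\,dy.
\]
In the $j$-th term of $k$, write $x-y=(x-y+2\pi j)-2\pi j$. The first pieces add up to
\[
\mathrm{p.v.}\int_{\mathbb R}\xi k_0(\xi)\psi'(x-\xi)\,d\xi=\alpha D^\alpha\psi(x),
\]
by an integration by parts and $(\xi k_0)'=-\alpha k_0$. Since $f(\pm\pi)=0$, the second pieces give $R(x)=\int_{-\pi}^\pi\mathcal R(x-y)f(y)\,dy$, where
\[
\mathcal R(\xi)=(1+\alpha)C_\alpha\sum_{j\geq1}2\pi j\left[(2\pi j+\xi)^{-2-\alpha}+(2\pi j-\xi)^{-2-\alpha}\right].
\]
For $|\xi|<2\pi$ this is a power series in $\xi^2$ with positive coefficients, and $2\pi\mathcal R(0)=\rho_\alpha$. The claims follow because $f$ is even and nonnegative.
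\end{proof}

The next estimates are needed only for low dispersion.

\begin{lemma}\label{poh}
If $\alpha\in(\frac13,\frac12]$, then
\begin{gather}
\alpha(\omega+m)<\ve\varrho,\qquad 2\beta\le-\omega(1+r)-2\ve\varrho,\label{p1}\\
K\geq\ve\varrho-\nu N,\qquad Q\geq\ve\varrho-\tfrac32\nu N.\label{p2}
\end{gather}
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{three}
r\le2,\qquad\gamma\le m,\qquad\rho_\alpha\geq1-\alpha.
\end{equation}
Since $\gamma=-D^\alpha f(\pi)$, both $2\av{\psi\cos x}-m$ and $m-\gamma$ have the form $\int_0^\pi g(x)\sin x\,H(x)\,dx$, with
\[
H(x)=\frac{2\sin x-x}{\pi}\qquad\text{and}\qquad H(x)=\frac x\pi-2\int_0^xk(\pi-y)\,dy,
\]
respectively. In both cases $H$ is concave and $H(0)=0$. Also $\int_0^\pi H\sin x\,dx=0$, as one sees by evaluating the two expressions at $f=1+\cos x$. So $H$ changes sign once, from positive to negative. Both integrals are therefore nonnegative, because $g$ is nonincreasing. Together with $b\geq2\av{\psi\cos x}^2$, this proves the first two inequalities.

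For the third, use $\zeta(1+\alpha)\geq\frac1\alpha+\frac12$, $\sin\frac{\pi\alpha}2\geq\sqrt2\,\alpha$ and $\Gamma(2+\alpha)\geq\Gamma(\frac73)>1.19$. They give
\[
\frac{\rho_\alpha}{1-\alpha}\geq1.19\,\frac{2\sqrt2}{\pi}\,\frac{1+\alpha/2}{1-\alpha}\,(2\pi)^{-\alpha}.
\]
The right side increases on $[\frac13,\frac12]$, since its logarithmic derivative is at least $\frac25+\frac32-\log2\pi>0$. At $\alpha=\frac13$ it exceeds $1.19\cdot0.9\cdot1.75\cdot0.54>1$.

Next, pair the identity of Lemma \ref{dil} with $1$ and with $f$, and use \eqref{basic}. We obtain $\av R=\gamma$ and the Pohozaev identity
\begin{equation}\label{pohid}
\ve\mu_3+\alpha\beta\mu_2=(1+\alpha)\gamma m-\av{Rf},
\end{equation}
which can also be written as
\begin{equation}\label{pohid2}
bK=\ve S+\av{Rf}+\tfrac23m^3+\omega m^2.
\end{equation}
On $(0,\pi)$, $R$ increases and $f$ decreases, so $\av{Rf}\le\gamma m$. By \eqref{three}, $\av{Rf}\geq\rho_\alpha m^2\geq(1-\alpha)\gamma m$. Hence \eqref{pohid} yields
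\[
0<\ve\mu_3+\alpha\beta\mu_2\le2\alpha\gamma m.
\]
The left inequality, with $\mu_3\le(\varrho+3m)\mu_2$ and $3\ve\le\alpha$, gives the first part of \eqref{p1}. The right inequality gives the second part, because $2\gamma m-\beta\mu_2=b[-\omega(1+r)-2\beta]$ and $\mu_3/(\alpha b)\geq2\varrho$.

If $\omega\geq0$, the bound for $K$ follows from \eqref{pohid2}. If $\omega<0$, it follows from \eqref{p1} and $K=(1-\alpha)\nu-\beta$. The bound for $Q$ is clear if $\nu N\geq0$, since $r\le2$. Otherwise $\omega<0$ and $r<\frac13$. Then \eqref{p1} gives $m\geq\frac\nu4(1-r)$, and so
\[
m(1-\tfrac r3)\geq\tfrac\nu4(1-3r)\geq-\tfrac32\nu N.\qedhere
\]
\end{proof}

\section{Uniqueness of Minimizers - Spectral Properties}

\subsection{A Perron-Frobenius property}

For a single-lobe wave $\psi$ and $\theta\geq0$, define
\begin{gather*}
Y_\theta=\{v\in\Hn\text{ real and even};\ \av v=\av{v(\psi+\theta\psi^2)}=0\},\\
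\Lambda(\theta)=\min\{(Lv,v);\ v\in Y_\theta,\ \av{v^2}=1\}.
\end{gather*}
Here $(Lv,v)$ denotes the quadratic form of $L$. The two constraints are independent, since $\av{\psi(\psi+\theta\psi^2)}=b+\theta S>0$. Hence $\Lambda$ depends continuously on $\theta$, $\omega$ and $\psi\in L^\infty$.

We call $\theta$ \emph{admissible} if $\eta:=1-2m\theta>0$ and
\begin{gather}
\alpha\eta(1+\omega\theta)\mu_2+2\theta(\ve\eta-\alpha\beta\theta)\mu_3>0,\label{Z}\\
N+\theta(Q+K)+\theta^2K\varrho>0.\label{T}
\end{gather}
For $\alpha\geq\frac12$, the value $\theta=0$ is always admissible.

\begin{proposition}\label{key}
If $\theta$ is admissible, then $\Lambda(\theta)\neq0$.
\end{proposition}

\begin{proof}
We identify even functions with functions on $[0,\pi]$.

\smallskip
\noindent\emph{Step 1. Densities.} Put
\begin{gather*}
\chi_1=1+2\theta\psi=\eta+2\theta f,\qquad U_1=\int_0^x\chi_1,\qquad U_2=xf,\qquad \chi_2=-U_2'=-z-f,\\
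q=\chi_1p,\qquad I_1=\int_0^xU_1q,\qquad I_2=\int_x^\pi U_2q.
\end{gather*}
Note that $q=-(\psi+\theta\psi^2)'$. The functions $U_1,U_2,q,I_1,I_2$ are smooth on $[0,\pi]$ and positive on $(0,\pi)$. By Lemma \ref{shape}, their orders of vanishing are exactly $1,1,1,3,0$ at $x=0$, and $0,2,1,0,4$ at $x=\pi$.

Given $\ell\in H^1(0,\pi)$, define
\[
h_1=\int_x^\pi(\pi-y)^2\ell\,dy,\qquad h_2=\int_0^x(\pi-y)^2\ell\,\frac{I_1}{I_2}\,dy,
\]
and
\begin{equation}\label{VW}
V=h_1U_1-h_2U_2,\qquad W=h_1I_1+h_2I_2,\qquad v[\ell]=V'.
\end{equation}
Then $W'=Vq$, and $V,W$ vanish at both endpoints, with $W=O((\pi-x)^3)$. Explicitly,
\[
v[\ell]=h_1\chi_1+h_2\chi_2-(\pi-x)^2\ell\left(U_1+U_2I_1/I_2\right).
\]
The map $\ell\mapsto v[\ell]$ is bounded on $H^1(0,\pi)$. Only $h_2\chi_2$ needs comment. With $\xi=\pi-x$, it is a smooth multiple of $\xi\int_\xi^\pi\tilde\ell(t)t^{-2}dt$, where $\tilde\ell$ is a smooth multiple of $\ell(\pi-\cdot)$. The derivative of this expression is $\int_\xi^\pi\tilde\ell'(t)t^{-1}dt-\tilde\ell(\pi)/\pi$, which is controlled in $L^2$ by Hardy's inequality. The boundary values of $V$ and $W$ show that $v[\ell]\in Y_\theta$.

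Conversely, every smooth $v\in Y_\theta$ equals $v[\ell]$ for a smooth $\ell$. Indeed, let $V=\int_0^xv$ and $W=\int_0^xVq$, and solve the first two equations in \eqref{VW}:
\[
h_1=\frac{VI_2+WU_2}{U_1I_2+U_2I_1},\qquad h_2=\frac{WU_1-VI_1}{U_1I_2+U_2I_1}.
\]
The constraints give $V=O(\pi-x)$ and $W=O((\pi-x)^3)$. The denominator vanishes to order one at $0$ and to order two at $\pi$. Hence $h_1$ is smooth on $[0,\pi]$, $h_1=O((\pi-x)^3)$, and $h_2(0)=0$. Finally $W'=Vq$ gives $h_1'I_1+h_2'I_2=0$, so we may take $\ell=-h_1'/(\pi-x)^2$.

\smallskip
\noindent\emph{Step 2. Nonnegative densities.} Let $\ell\geq0$, $\ell\not\equiv0$ and $v=v[\ell]$. We claim that
\begin{equation}\label{jensen}
0<\av{f^2v}\le h_1(0)(\eta\mu_2+2\theta\mu_3),\qquad\av{Rv}\geq0.
\end{equation}
We have $W>0$ on $(0,\pi)$. For $F$ smooth on $[0,\pi]$ with $F'(0)=0$, two integrations by parts give
\[
\pi\av{Fv}=\int_0^\pi(F'/q)'\,W\,dx.
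\]
For $F=f^2$, the quotient $F'/q=-2f/(\eta+2\theta f)$ is strictly increasing in $x$. Hence $\av{f^2v}>0$. For $F=x^{2j}$, the quotient $F'/q=2jx^{2j-1}/(\chi_1g\sin x)$ is nondecreasing by Lemma \ref{shape}. Hence $\av{x^{2j}v}\geq0$. This proves $\av{Rv}\geq0$ for $\alpha<2$. It also proves it for $\alpha=2$, since $v(\pi)=\lim_j(2j+1)\pi^{-2j}\av{x^{2j}v}$. Lastly, $V\le h_1(0)U_1$, so
\[
\av{f^2v}=\frac2\pi\int_0^\pi Vfp\,dx\le h_1(0)\av{\chi_1f^2}=h_1(0)(\eta\mu_2+2\theta\mu_3).
\]

\smallskip
\noindent\emph{Step 3. Separated densities.} Let $0<y<\pi$. Let $\ell_1,\ell_2\geq0$ be nonzero Lipschitz functions supported in $[0,y]$ and $[y,\pi]$, and put $v_i=v[\ell_i]$. We claim that
\begin{equation}\label{cross}
(Lv_1,v_2)<0.
\end{equation}
Let $\kappa_1=h_1[\ell_2](0)>0$ and $\kappa_2=h_2[\ell_1](\pi)>0$. Then $w_1=v_1-\kappa_2\chi_2$ is supported in $[0,y]$, and $w_2=v_2-\kappa_1\chi_1$ is supported in $[y,\pi]$. Both are Lipschitz near $y$. Their primitives $W_i=\int_0^xw_i$ satisfy
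\[
W_1=h_1[\ell_1]U_1+(\kappa_2-h_2[\ell_1])U_2\geq0,\qquad W_2=(h_1[\ell_2]-\kappa_1)U_1-h_2[\ell_2]U_2\le0,
\]
and $W_1(y)=0$.

We first show that $(Lw_1,w_2)\le0$. For $\alpha=2$ this pairing vanishes. For $\alpha<2$ it equals $-\frac1\pi\int_y^\pi Fw_2\,dx'$, where
\[
F(x')=\int_0^y[k(x'-x)+k(x'+x)]w_1(x)\,dx=-\int_0^y[k'(x'+x)-k'(x'-x)]W_1(x)\,dx.
\]
For $0<x<x'\le\pi$ we have $k'(x'+x)\geq k'(x'-x)$ and $k''(x'+x)\le k''(x'-x)$. Hence $F\le0$ and $F'\geq0$. Therefore
\[
\int_y^\pi Fw_2=F(\pi)W_2(\pi)-\int_y^\pi F'W_2\geq0.
\]
There is no boundary term at $y$, because $W_2=O((x'-y)^2)$ and $F=O((x'-y)^{-1})$.

By \eqref{basic} and Lemma \ref{dil},
\[
L\chi_1=\omega-2\theta b-2(\psi+\theta\psi^2),\qquad L\chi_2=(1-\alpha)f^2-\alpha\beta f+(1+\alpha)\gamma-R.
\]
In particular $(v_1,L\chi_1)=0$, so that
\[
(Lv_1,v_2)=(Lw_1,w_2)+\kappa_2(L\chi_2,v_2)-\kappa_1\kappa_2(\chi_2,L\chi_1).
\]
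The function $\psi+\theta\psi^2$ differs from $\eta f+\theta f^2$ by a constant, and $\av{\chi_2}=0$. Thus
\[
(\chi_2,L\chi_1)=\eta\mu_2+\tfrac43\theta\mu_3,\qquad \av{fv_2}=-\frac\theta\eta\av{f^2v_2}.
\]
Using \eqref{jensen}, we conclude that
\[
\frac{(Lv_1,v_2)}{\kappa_1\kappa_2}\le\max\left\{0,\,1-\alpha+\frac{\alpha\beta\theta}\eta\right\}(\eta\mu_2+2\theta\mu_3)-\eta\mu_2-\tfrac43\theta\mu_3 .
\]
If the maximum is zero, the right side is negative. Otherwise it equals $-\eta^{-1}$ times the left side of \eqref{Z}, because $\eta-\beta\theta=1+\omega\theta$. This proves \eqref{cross}.

\smallskip
\noindent\emph{Step 4. Conclusion.} Suppose that $\Lambda(\theta)=0$, and let $v$ be a minimizer. Then $Lv$ is a linear combination of $1$ and $\psi+\theta\psi^2$. So $v$ is smooth, and $v=v[\ell]$ with $\ell$ smooth.

Assume that $\ell$ changes sign. Each of $\ell_+$, $\ell_-$ is the sum in $H^1$ of its restrictions to its nodal intervals. Hence \eqref{cross} gives $(Lv[\ell_+],v[\ell_-])<0$. Then
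\[
(Lv[|\ell|],v[|\ell|])=(Lv,v)+4(Lv[\ell_+],v[\ell_-])<0,
\]
contradicting $\Lambda(\theta)=0$. So we may assume $\ell\geq0$. By \eqref{jensen}, $\av{Rv}\geq0$ and $\av{\psi^2v}=\eta^{-1}\av{f^2v}>0$.

The function $\tilde z=z+m+\lambda\psi$ has zero mean. We have $\av{(z+m)\psi}=\frac12(m^2-b)$ and $\av{(z+m)\psi^2}=mb-\frac13(m^3+S)$. It follows that $\tilde z\in Y_\theta$ when $\lambda$ is chosen so that
\[
(\alpha-\lambda)(1+\theta\varrho)=N+\theta Q.
\]
By Lemma \ref{dil} and \eqref{basic}, $L\tilde z=(\alpha-\lambda)\psi^2-K\psi+R+\text{const}$. Since $\av{\psi v}=-\theta\av{\psi^2v}$, we obtain
\[
0=(Lv,\tilde z)=\frac{N+\theta(Q+K)+\theta^2K\varrho}{1+\theta\varrho}\,\av{\psi^2v}+\av{Rv}.
\]
This contradicts \eqref{T}.
\end{proof}

We now select an admissible value that depends on the wave only through $\omega$ and $\varrho$. For $\alpha>\frac12$ we set $\theta_0=0$. For $\alpha\le\frac12$ we put
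\[
h(\Theta)=\Theta^2-\tfrac52\nu\Theta-\nu\varrho,\qquad \mathcal H(\Theta)=(\ve-\tfrac16)h(\Theta)+\ve\varrho(2\Theta+\varrho).
\]
We let $\Theta_0$ be the positive root of $h(\Theta)=12\ve\varrho\Theta$, and we set $\theta_0=1/\Theta_0$. In both cases $\theta_0=\theta_0(\omega,\varrho)$ is continuous.

\begin{lemma}\label{adm}
The value $\theta_0$ is admissible for every single-lobe wave. If $\alpha\le\frac12$, $\Theta\geq\Theta_0$ and $\mathcal H(\Theta)\geq0$, then all $\theta\in[1/\Theta,\theta_0]$ are admissible.
\end{lemma}

\begin{proof}
Let $\alpha\le\frac12$ and $\Theta=1/\theta\geq\Theta_0$. Then $h(\Theta)>0$ and $\Theta\geq\frac52\nu+12\ve\varrho$. By \eqref{p1}, $2m<2\nu+6\ve\varrho<\Theta$, so $\eta>0$. Condition \eqref{Z} reads
\[
\alpha(\Theta-2m)(\Theta+\omega)\mu_2+2[\ve(\Theta-2m)-\alpha\beta]\mu_3>0.
\]
This is clear if $\beta\le0$. If $\beta>0$, then $\omega=-\nu$, and $\beta,2m\in(0,\nu)$. By \eqref{p1},
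\[
\frac{2\beta\mu_3}{\mu_2}=\frac{2\beta}{1+r}(\varrho+2m)+2\beta m\le\nu\varrho+4\nu m.
\]
On the other hand, $h(\Theta)>0$ and $\Theta\geq\frac52\nu$ give
\[
(\Theta-2m)(\Theta-\nu)\geq\nu\varrho+(\tfrac32\nu-2m)\Theta+2m\nu\geq\nu\varrho+4\nu m.
\]
So \eqref{Z} holds for all $\Theta\geq\Theta_0$.

By \eqref{p2} and $N>\ve-\frac16$,
\[
N\Theta^2+(Q+K)\Theta+K\varrho\geq Nh(\Theta)+\ve\varrho(2\Theta+\varrho)>\mathcal H(\Theta).
\]
Thus \eqref{T} holds wherever $\mathcal H\geq0$. It remains to note that $\mathcal H$ is concave and $\mathcal H(\Theta_0)\geq\ve\varrho^2>0$.
\end{proof}

\subsection{The branch of regular waves}

We call a single-lobe wave \emph{regular} if $\Lambda(\theta_0)>0$. By Proposition \ref{key} and Lemma \ref{adm},
\begin{equation}\label{closed}
\text{a single-lobe wave with }\Lambda(\theta_0)\geq0\text{ is regular.}
\end{equation}
Let $X_{0,e}$ be the space of even functions in $X_0$, and let $L_0$ be the restriction of $\Pi_0L$ to $X_{0,e}$. Primes on $S$ and $b$, and dots on $\psi$, denote derivatives in $\omega$.

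\begin{lemma}\label{local}
At a regular wave, $L_0$ is invertible and $n(L_0)=1$. The nearby solutions in $X_{0,e}$ form a smooth curve of regular waves parametrized by $\omega$. Along this curve $S'=3b$, and for every $\theta\geq0$,
\begin{equation}\label{crit}
\Lambda(\theta)>0\iff S''+4\theta S'+6\theta^2S>0.
\end{equation}
\end{lemma}

\begin{proof}
We have $(L\psi,\psi)=-S<0$, while $L$ is positive on a subspace of codimension one in the form domain of $L_0$. This proves the first claim. The implicit function theorem in $H^3_{per}\cap X_{0,e}$ gives the curve. Its members are single-lobe because $g>0$ on $[0,\pi]$, and they are regular by continuity.

From $L_0\dot\psi=-\psi$ and $L_0\psi=-\Pi_0\psi^2$ we get $S'=3\av{\psi^2\dot\psi}=3b$. The function $w=-\dot\psi-\theta\psi$ solves $L_0w=\Pi_0(\psi+\theta\psi^2)$. So $Y_\theta$ is the orthogonal complement of $w$ for the form of $L_0$. Since this form is non-degenerate of index one, $\Lambda(\theta)>0$ if and only if $(Lw,w)<0$. Finally,
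\[
(Lw,w)=-\av{(\dot\psi+\theta\psi)(\psi+\theta\psi^2)}=-\tfrac16(S''+4\theta S'+6\theta^2S).\qedhere
\]
\end{proof}

\begin{lemma}\label{compact}
i) Let $\psi_j$ be single-lobe waves with $\omega_j\to\omega\in[-1,\infty)$ and $S_j$ bounded. Then a subsequence converges in every Sobolev space. The limit is a single-lobe wave if $\omega>-1$, and it is zero if $\omega=-1$.

\noindent ii) For each $C>0$ there is $\omega_C>-1$ such that, for each $\omega\in(-1,\omega_C)$, at most one single-lobe wave has $S\le C$.
\end{lemma}

\begin{proof}
Write $\psi_j=a_j\cos x+u_j$ with $u_j\perp\cos x$. Since $S_j=\cB_{\omega_j}(\psi_j)$ and $\omega_j>-1$, the sequence $u_j$ is bounded in $\Hn$. The second Fourier mode of \eqref{kdv} then gives $a_j^2\le C(1+|a_j|)$. So $\psi_j$ is bounded in $\Hn$, hence in $L^\rho$ for some $\rho>3$. Now iterate
\[
\psi=(D^\alpha+1)^{-1}\left(\psi^2+(1-\omega)\psi-b\right).
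\]
As $1/\rho<\alpha$, finitely many steps bound $\psi_j$ in $L^\infty$. Further steps bound it in every Sobolev space. If $\omega>-1$, the limit is nonzero because $S_j\geq s(\omega_j)$. If $\omega=-1$, it is zero by Lemma \ref{shape}.

By the Crandall-Rabinowitz theorem \cite{CR}, the nonzero solutions in $X_{0,e}$ near $(\psi,\omega)=(0,-1)$ form one smooth curve. Substitution in \eqref{kdv} gives
\begin{equation}\label{stokes}
\psi=a\cos x+\frac{a^2\cos2x}{2(2^\alpha-1)}+O(a^3),\qquad\omega=-1+\frac{a^2}{2(2^\alpha-1)}+O(a^3).
\end{equation}
Single-lobe waves have $a>0$, and $\omega$ is strictly increasing for small $a>0$. Together with i), this proves ii).
\end{proof}

\begin{proposition}\label{branch}
If a regular wave exists, then there is exactly one for each $\omega>-1$, and these waves form a smooth curve.
\end{proposition}

\begin{proof}
Continue the given wave by Lemma \ref{local}. We have $0<S'=3b\le3S/(1+\omega)$, so $S$ stays bounded for bounded $\omega$. By Lemma \ref{compact} and \eqref{closed}, the curve cannot end at any $\omega\in(-1,\infty)$. Any two such curves agree near $\omega=-1$, by Lemma \ref{compact} ii). They then agree everywhere, by local uniqueness.
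\end{proof}

\subsection{Uniqueness of periodic minimizers}

For a $C^2$ function $Z(\omega)$ with $Z,Z'>0$, put
\[
\mathcal T[Z]=Z''+4\theta Z'+6\theta^2Z,\qquad\text{where }\theta=\theta_0(\omega,3Z/Z').
\]
This expression is positively homogeneous of degree one in $Z$. By Lemma \ref{local}, $\mathcal T[S]>0$ along a curve of regular waves.

\begin{lemma}\label{touch}
If $s/Z$ has a local minimum at $\omega$ and $\mathcal T[Z](\omega)\geq0$, then every single-lobe ground state at $\omega$ is regular.
\end{lemma}

\begin{proof}
Let $\psi$ be such a ground state. After multiplying $Z$ by a constant, we have $Z\le s$ near $\omega$ and $Z(\omega)=s(\omega)=S$. For $v\in\Hn\cap X_0$, $\kappa\in\mathbb R$ and small $t$, a Taylor expansion gives
\begin{align*}
Z(\omega+t\kappa)&\le\frac{\cB_{\omega+t\kappa}(\psi+tv)^3}{\av{(\psi+tv)^3}^2}\\
&=S+3b\kappa t+3t^2\left[(Lv,v)+2\kappa\av{\psi v}+\frac{(\kappa b-\av{\psi^2v})^2}{S}\right]+O(t^3).
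\end{align*}
Hence $Z'(\omega)=3b$, so the value of $\theta$ in $\mathcal T[Z](\omega)$ is $\theta_0(\omega,\varrho)$. Take $v\in Y_\theta$, and choose $\kappa$ so that $\av{\psi^2v}=\kappa(b+\theta S)$. Since $\av{\psi v}=-\theta\av{\psi^2v}$, the terms of second order give
\[
3(Lv,v)\geq\kappa^2\left(\tfrac12Z''+6\theta b+3\theta^2S\right)=\tfrac12\kappa^2\,\mathcal T[Z](\omega)\geq0.
\]
Now apply \eqref{closed}.
\end{proof}

\begin{proposition}\label{uniq}
For each $\omega>-1$ there is exactly one single-lobe ground state, and it is regular.
\end{proposition}

\begin{proof}
For $\omega\geq1$ we have $|j|^{1/3}\omega^{1-1/(3\alpha)}\le|j|^\alpha+\omega$. The embedding $H^{1/6}_{per}\subset L^3$ then gives $s(\omega)\geq C\omega^{3-1/\alpha}$ with $C>0$.

Fix $\omega_1\geq0$, and let $Z=(\omega-\omega_1)^\kappa$ on $(\omega_1,\infty)$. We take $\kappa=1$ if $\alpha>\frac12$, and $\kappa=\frac{9\ve}{1+9\ve}$ if $\alpha\le\frac12$. In the first case $\mathcal T[Z]=0$. In the second case $\theta=\kappa/(36\ve(\omega-\omega_1))$, so $\mathcal T[Z]\geq Z''+4\theta Z'=0$. In both cases $\kappa<3-\frac1\alpha=\frac{9\ve}{1+3\ve}$. Hence $s/Z$ tends to infinity at both ends of $(\omega_1,\infty)$, and it has a minimum. By Lemmas \ref{sym} and \ref{touch}, there is a regular ground state at some $\omega>\omega_1$.

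Let $S_*(\omega)$ be the value of $S$ on the curve given by Proposition \ref{branch}. Then $s\le S_*$, and we have just shown that equality holds at arbitrarily large $\omega$. Equality also holds near $\omega=-1$, by Lemma \ref{compact} ii), since $s$ and $S_*$ are bounded there. If $s<S_*$ somewhere, then $s/S_*$ therefore has a local minimum with value less than one. As $\mathcal T[S_*]>0$, Lemma \ref{touch} provides a regular ground state at that point. So $s=S_*$ there, a contradiction.

Thus $s=S_*$ everywhere. Lemma \ref{touch} now applies at every $\omega$, and Proposition \ref{branch} gives uniqueness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainkdv}]
Uniqueness and smooth dependence follow from Lemma \ref{sym} and Propositions \ref{branch} and \ref{uniq}. The operator $L|_{X_0}$ preserves parity. Lemmas \ref{shape} and \ref{local} thus give $\ker(L|_{X_0})=[\psi']$ and $n(L|_{X_0})=1$.

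If $\alpha>\frac12$, then $\Lambda(0)>0$ by regularity. If $\alpha=\frac12$, then $\mathcal H>0$ on $(0,\infty)$, so all $\theta\in[0,\theta_0]$ are admissible. Proposition \ref{key} and continuity again give $\Lambda(0)>0$. By \eqref{crit}, $3b'=S''>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, uniqueness and items i), ii)]
Only ii) remains. By \eqref{basic} and the derivative of \eqref{kdv} in $\omega$, the function $u=1-2\dot\psi$ satisfies $Lu=\omega+2b'$ and $\av u=1$. So the even functions split as $X_{0,e}\oplus[u]$, orthogonally for the form of $L$, and $(Lu,u)=\omega+2b'$. From $A=2c^2b$ and $d\omega/dc=c^{-2}$ we get
\begin{equation}\label{dform}
d=-c(\omega+2b').
\end{equation}
Item ii) now follows from Lemmas \ref{shape} and \ref{local}.
\end{proof}

\begin{remark}
At $d=0$ there is one negative eigenvalue, in agreement with \cite{NPL}; the count stated in \cite{ABMNO} is two. By \eqref{stokes} and \eqref{dform}, $d\to\frac32-2^\alpha$ as $c\to\frac12$. On the other hand, $d<0$ when $c\geq1$ and $\alpha\geq\frac12$. So for $\frac12\le\alpha<\log_23-1$ the function $d$ has a zero, and the assumption that $d\neq0$ for all $c$ fails. Our stability proof does not involve $d$.
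\end{remark}

\begin{remark}
By \cite{NPL}, a non-degenerate ground state is spectrally stable for the fKdV equation if $b'\geq0$, and unstable if $b'<0$. Hence all ground states are stable for fKdV when $\alpha\geq\frac12$. This threshold is sharp. For $\alpha<\frac12$, test functions $u(\omega^{1/\alpha}x)$ with $u\in C_c^\infty(\mathbb R)$ of zero integral give $s(\omega)=O(\omega^{3-1/\alpha})=o(\omega)$. Since $s'=3b>0$, the derivative $b'$ is negative at arbitrarily large $\omega$.
\end{remark}

\section{Spectral Stability}

Let $\phi=2c\psi$ be the wave of Theorem \ref{main}, and let $\mathcal Y=\Hn\cap\{1,(D^\alpha+1)\phi\}^\perp$. By \eqref{kdv}, $c(D^\alpha+1)\psi=\psi+c\psi^2-cb$. So the real even functions in $\mathcal Y$ form the space $Y_\theta$ with $\theta=c$. Moreover $P(\phi)=4\pi(c^2S+cb)$, whence
\[
\frac d{dc}P(\phi)=\frac{4\pi}{3c}\left(S''+4cS'+6c^2S\right).
\]
By \eqref{crit} and Lemma \ref{shape}, the inequality $\frac d{dc}P(\phi)>0$ is equivalent to $\Lambda(c)>0$, and it implies
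\begin{equation}\label{pos}
(\cL v,v)>0\qquad\text{for all }v\in\mathcal Y\setminus[\phi'].
\end{equation}

\begin{proposition}\label{slope}
In the range \eqref{range} we have $\frac d{dc}P(\phi)>0$.
\end{proposition}

\begin{proof}
The right side of \eqref{crit} increases with $\theta$, so we are done if $c\geq\theta_0$. Otherwise $\alpha\le\frac12$, and $\Theta:=1/c=1-\omega$ exceeds $\Theta_0$. In particular $h(\Theta)>0$. It suffices to prove $\mathcal H(\Theta)\geq0$. Indeed, Lemma \ref{adm} and Proposition \ref{key} then show that $\Lambda$ has no zero on $[c,\theta_0]$.

Since $\varrho\geq2-\Theta>0$, we have $\varrho(2\Theta+\varrho)\geq4-\Theta^2$. If $\omega<0$, then $\Theta=1+\nu$, and
\begin{equation}\label{hb}
h(\Theta)\le1-\tfrac32\nu-\tfrac12\nu^2 .
\end{equation}

Suppose that $\alpha\geq\frac38$, that is, $\ve\geq\frac1{24}$. Then $24\mathcal H(\Theta)\geq4-\Theta^2-3h(\Theta)$. For $\omega\geq0$ the right side is $4-4\Theta^2\geq0$. For $\omega<0$ it is at least $\frac52\nu+\frac12\nu^2$, by \eqref{hb}.

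Suppose that $c\le\frac58$. Then $\nu\geq\frac35$, and \eqref{hb} contradicts $h(\Theta)>0$. So this case does not occur.

Finally, suppose that $\alpha<\frac38$ and $c\geq c_0$. Then $c>1$, so $\nu=0$ and $\mathcal H(\Theta)=\ve(\Theta+\varrho)^2-\frac16\Theta^2$. By \eqref{p1}, $\ve\varrho>\alpha\omega=\alpha(c-1)\Theta$. Hence
\[
\ve(\Theta+\varrho)>(\alpha c-\tfrac13)\Theta\geq(\alpha c_0-\tfrac13)\Theta=\sqrt{\ve/6}\;\Theta,
\]
and $\mathcal H(\Theta)>0$.
\end{proof}

The following standard argument completes the proof of Theorem \ref{main} iii).

\begin{proposition}
If $\frac d{dc}P(\phi)>0$, then $\phi$ is spectrally stable.
\end{proposition}

\begin{proof}
On $X_0$, the operator $J\cL=c\partial_x-J(1+\phi)$ is a relatively compact perturbation of $c\partial_x$. Its spectrum therefore consists of eigenvalues. Suppose that $J\cL v=\lambda v$, with $0\neq v\in H^1_{per}\cap X_0$ and $\mathrm{Re}\,\lambda\neq0$. Then
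\[
\Pi_0\cL v=\lambda\,\partial_x^{-1}(1+D^\alpha)v.
\]
Pairing with $\phi'$ shows that $v\in\mathcal Y$. Pairing with $v$ gives $(\cL v,v)\in i\lambda\mathbb R$. Since $(\cL v,v)$ is real, it is zero. By \eqref{pos}, $v\in[\phi']$, which forces $\lambda=0$. This is a contradiction.
\end{proof}

\section{Orbital Stability}

Item iv) of Theorem \ref{main} follows from Proposition \ref{slope} and the energy method (cf.\ \cite{GSS}).

\begin{proposition}
If $\frac d{dc}P(\phi)>0$, then $\phi$ is orbitally stable among conservative solutions.
\end{proposition}

\begin{proof}
The functional
\[
\mathcal V_C(u)=G(u)-G(\phi)+C(P(u)-P(\phi))^2+C(M(u)-M(\phi))^2
\]
is smooth on $\Hn$ and translation invariant. It has $\phi$ as a critical point, with value zero.

We claim that, for large $C$, its Hessian at $\phi$ is coercive on the $\Hn$-orthogonal complement of $\phi'$. Otherwise there are unit vectors $v_j$ in this complement with $\mathcal V_j''(\phi)(v_j,v_j)\le1/j$. A weak limit $v$ belongs to $\mathcal Y$ and satisfies $(\cL v,v)\le0$. So $v=0$ by \eqref{pos}. Then $v_j\to0$ in $L^2$ along a subsequence, on which $\liminf(\cL v_j,v_j)>0$. This is a contradiction.

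Let $\rho(u)=\inf_y\|u(\cdot+y)-\phi\|_{\Hn}$. For the optimal $y$, the difference $u(\cdot+y)-\phi$ is orthogonal to $\phi'$ in $\Hn$. Taylor's formula gives constants $c_1,\delta_0>0$ such that $\mathcal V_C(u)\geq c_1\rho(u)^2$ whenever $\rho(u)\le\delta_0$. Along a conservative solution, $\mathcal V_C(u(t))$ is constant and $\rho(u(t))$ is continuous. The result follows.
\end{proof}

For $\alpha>1$, equation \eqref{fbbm} is globally well posed in $\Hn$ and its flow conserves $E$, $P$ and $M$ \cite[Section 2]{ABMNO}. So the conclusion holds for all initial data near $\phi$ and for all times. For $\alpha\le1$ it applies, for example, to smooth solutions for as long as they exist. This completes the proof of Theorem \ref{main}.

\end{document}
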